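# Frozen segments, critical doping and re-entrant order in doped spin-Peierls systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The soliton model of a doped spin-Peierls crystal is treated rigorously, without a mean-field approximation for the interchain interaction. The doping scale is shown to be $\sigma/F(T)$, where $\sigma$ is the interchain coupling and $F$ is the free energy of a confined soliton. For a layered crystal the phase boundary is located on this scale, up to logarithms of the anisotropy, over a wide range of temperatures. Since $F$ falls on heating, the critical concentration grows with temperature, and dimerization which sets in near the clean transition can disappear on cooling. The known law $T_{SP}\sim Z\sigma/x$ can then overestimate the transition temperature by an arbitrarily large factor. For dopants which only weaken a bond, re-entrance is also proved for isotropic interchain coupling, with no order down to the lowest temperatures.

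## 1. Introduction

A spin-Peierls (SP) chain has two dimerization patterns. A wall between them is a soliton of energy $E_s$. Nonmagnetic dopants cut the chain, and every segment with an odd number of spins must contain a soliton. Khomskii, Geertsma and Mostovoy [1] compared the confinement length of solitons with their spacing and obtained

$$\frac{Z\sigma}{T_{SP}}\sim x+e^{-E_s/T_{SP}}.\tag{1}$$

Here $x$ is the dopant concentration and $Z$ is the number of neighbouring chains. Equation (1) gives a decreasing curve $T_{SP}(x)$ with a tail $Z\sigma/x$, and order everywhere below it. Mostovoy and Khomskii [2] derived such a curve from an Ising model with pinned segment ends, treating the interchain coupling in mean field. Mean-field theories also exist for weak random fields [3] and for the competition with Néel order [4].

X-ray data on doped CuGeO$_3$ look different. Long-range order ends at a nearly vertical line in the $(x,T)$ plane [5], and near this line the transition is re-entrant [5,6].

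Rigorous work on random-field Ising models establishes order in three dimensions at sufficiently weak disorder [7–9]. It does not give the doping scale for weakly coupled chains with infinitely strong pins. Re-entrance was recently proved for a decorated $\pm J$ model [10]. We know of no such proof for a ferromagnet on $\mathbb Z^3$ in independent symmetric random fields.

We keep the model of Refs. [1,2], drop the mean-field step, and consider three issues:

- the stability of the dimerized phase (How many dopants does it tolerate at a given temperature?);
- the role of the even segments (Can the odd ones transmit order without them?);
- the shape of the phase diagram (Is the tail of Eq. (1) correct? Does order always survive cooling?).

## 2. Soliton Free Energy and Freezing of Even Segments

Let $\tau_{n\alpha}=\pm1$ be the sign of dimerization at site $n\in\mathbb Z$ of chain $\alpha\in\mathbb Z^2$. One site stands for two spins. Each site independently carries a dopant with probability $x$. Each dopant has an independent sign $\eta=\pm1$, with equal probabilities, which records its sublattice. The energy is

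$$H=\frac{E_s}{2}\sum_{n,\alpha}(1-\varepsilon_{n\alpha}\tau_{n\alpha}\tau_{n+1,\alpha})+\frac12\sum_{n,\langle\alpha\beta\rangle}\sigma_{\alpha\beta}(1-\tau_{n\alpha}\tau_{n\beta})+h\sum_{\rm dopants}(1-\eta_{n\alpha}\tau_{n\alpha}).\tag{2}$$

The interchain coupling is $\sigma$ along the $b$-axis and $r\sigma$ along the $a$-axis, with $0<r\le1$. The chains thus form layers, and $r=1$ is the isotropic case. A soliton is an unsatisfied chain bond. There are three kinds of dopant:

- a cut bond (Si), with $h=\infty$ and $\varepsilon\equiv1$;
- a vacancy (Zn), with $h=\infty$, $\varepsilon=-1$ on the bond to the right of each dopant, and $\varepsilon=1$ elsewhere;
- a weak link, with finite $h$ and $\varepsilon\equiv1$.

The first two give the segments of Ref. [2]. Each segment is independently odd or even with probability $1/2$, and its number of solitons has the same parity.

A reversed bond next to a pinned spin is equivalent to a field, so (2) is always a ferromagnet in external fields. The order parameter is

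$$m=\overline{\langle\tau_0\rangle^+}=\tfrac12\,\overline{\langle\tau_0\rangle^+-\langle\tau_0\rangle^-}.$$

The bar is the disorder average, and $\pm$ denotes the infinite-volume limit with $\pm$ boundary conditions.

We first give a qualitative argument. A confined soliton explores about $1+T/\sigma$ sites, so its free energy is

$$F(T)=E_s-T\ln(1+T/\sigma).\tag{3}$$

An even segment which is out of phase with its surroundings can correct itself by creating two solitons [2]. This pays only if its length exceeds about $F/\sigma$. For $x\gg\sigma/F$ the even segments are therefore frozen in random patterns. The threshold $\sigma/F$ is lowest at $T=0$.

We now state what will be proved. Put

$$g=\ln(e/r),\qquad \mathcal L=\ln(E_s/\sigma),$$

and define $T_0$ by $F(T_0)=T_0$. For large $\mathcal L$ one has $T_0\simeq E_s/\mathcal L$, the clean transition scale of Ref. [1]. The constants $C,c,C_i,c_1,x_0$ are positive and independent of all parameters of the model. Unnumbered constants may change from line to line.

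**I.** *For all three kinds of dopant, $m\ge0.9$ if*

$$F\ge C_1(gT+\sigma),\qquad x\le \frac{c_1\sigma}{g^3F}.\tag{4}$$

**II.** *For cut bonds or vacancies, suppose that*

$$\frac{C_2\sigma}{\max(F,T)}\le x\le x_0.\tag{5}$$

*Then $m\le0.51$. If in addition $T\ge C_2r\sigma/x$, then $m=0$.*

**III.** *For weak links and any $r$, $m=0$ if*

$$h\le E_s/C_3,\qquad \mathcal L\ge C_3,\qquad 0<T\le T_0/2,\qquad xh^2\ge C_3\sigma E_s.\tag{6}$$

Statement I is proved in section 3, II in sections 4 and 5, and III in section 6. The phase diagram follows in section 7.

## 3. Stability of the Dimerized Phase

We follow Ding and Zhuang [8] in reversing spins and disorder together, and we use the coarse graining of Ref. [11]. Two further steps are needed. An infinite pin must be shown to cost only about $F$. Also, the soliton clouds of isolated dopants must be kept out of the contours.

Take a finite rectangular sample, with no dopants and all spins $+$ outside it. Write $z=e^{-E_s/T}$ and $\phi=F/T$. All Boltzmann factors of (2) are at most 1.

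### Screening of a dopant

Divide the chains into *rods* of $\ell=\lceil F/\sigma\rceil$ sites. By (4),

$$F\le\sigma\ell\le2F,\qquad \ell\ge1+T/\sigma,\qquad z(\ell+1)\le3\phi e^{-\phi}\le1.$$

If a rod contains $k\ge1$ dopants, they divide the $\ell+1$ chain bonds touching it into runs of lengths $L_0,\dots,L_k$. Define

$$Y=11k+\phi^{-1}\sum_j\ln(\ell/L_j),$$

and put $Y=0$ for an undoped rod. Whatever the outside spins and the signs $\eta$, the partition function of a doped rod satisfies

$$e^{1-\phi Y}\le \mathcal Z_{\rm rod}\le e.\tag{7}$$

The upper bound follows from $(1+z)^{\ell+1}\le e$. For the lower bound, align the doped sites with their $\eta$. Interchain bonds contribute a factor of at least $e^{-8\phi}$. A run of either parity contributes at least $L_jz\ge e^{-\phi}L_j/\ell$.

Fix a large constant $\Lambda$ and take $C_1\ge2\Lambda$, so that $\Lambda/\phi\le1/2$. The longest run is at least $\ell/(k+1)$, and $\sum_{L\le\ell}(\ell/L)^{1/2}\le2\ell$. For small $c_1$ this gives

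$$\overline{e^{\Lambda Y}}\le1+\sum_{k\ge1}(k+1)^{3/2}(2e^{11\Lambda}x\ell)^k\le1+v,\qquad v=C_\Lambda c_1/g^3.\tag{8}$$

### Contours

The bond $(n,n+1)$ is assigned to the rod containing $n$. A rod is *plain* if it has no dopant and no soliton, in which case it has a definite sign. A *defect* is a rod which is not plain, or a plain rod whose neighbour in the $+b$ direction is plain with the opposite sign.

Put $N=\lceil10^{-4}g\rceil$ and $d=10N$. Then $N\le g$ and $r(N-1)\le10^{-4}$. Divide each layer into *tiles* of $d\times d$ rods, and let the sample be a union of tiles. For a tile $B$, let $3B$ and $5B$ be the concentric squares of sides $3d$ and $5d$ in its layer.

Call $B$ *noisy* if $3B$ contains at least $N$ defects, and *quiet* otherwise. If $B$ is quiet, the defect-free rows and columns of $3B$ form a connected grid of one sign, which we call the sign of $B$. Rods of $B$ which are not plain with this sign are *stray*. They lie off the grid, so there are at most $(N-1)^2$ of them. Quiet tiles which touch within a layer have the same sign.

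A tile is *correct* if it and its 26 neighbours are quiet and have one sign. A *contour* $\Gamma$ is a component of incorrect tiles, with diagonal adjacency allowed. We use two standard facts about such contours [12]:

- each component of the complement of $\Gamma$ has one sign along its border with $\Gamma$;
- unless the central tile is correct and positive, it lies on or inside a contour whose exterior sign is $+$.

For such a contour, let $\mathcal N$ be its set of noisy tiles and let $\mathcal N^*=\bigcup_{B\in\mathcal N}5B$. Let $A$ consist of the quiet negative tiles of $\Gamma$ and the negative components of its complement. The set $A$ lies in the sample.

Every face of $\partial A$ either touches $\mathcal N$ or is a *floor*, that is, an interlayer face between quiet tiles of opposite signs. Write $q_1=|\mathcal N|$, let $q_2$ be the number of floors, and put

$$q=q_1+rq_2.$$

Then $q\ge q_1\ge1$ and $|\Gamma|\le27q/r$. A tile within distance two of $\mathcal N$ lies in $\Gamma$ or touches it. Hence it is either in $\mathcal N$, or it is quiet and belongs to $A$ exactly when it is negative.

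We shall need a counting bound. The number of sets of at most $M$ tiles ($M\geq1$) which lie on some such contour of at most $S$ tiles is bounded by

$$\exp[CM\ln(2+S/M)].\tag{9}$$

Indeed, a walk of $3S$ steps from the origin visits the whole contour. Listing the chosen tiles in order of first visit gives at most $3M$ integer increments, whose absolute values sum to at most $9S$.

The set $A$ is determined by its faces normal to the chains, and these all touch $\mathcal N$. So there are at most $e^{Cgq}$ pairs $(\mathcal N,A)$ of size at most $q$.

### The weight of a contour

Let $G(A)=\phi^{-1}\ln\mathcal Z(\eta^A)$, where $\mathcal Z$ is the partition function and $\eta^A$ is $\eta$ reversed in $A$. Let $Y(\mathcal N^*)$ be the sum of $Y$ over the rods of $\mathcal N^*$. We claim that the Gibbs probability of a given pair satisfies

$${\rm Prob}(\mathcal N,A)\le\exp\{\phi[-\kappa Nq+2Y(\mathcal N^*)+G(A)-G(\emptyset)]\},\qquad\kappa=2\cdot10^{-4}.\tag{10}$$

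Let $U$ consist of $\bigcup_{B\in\mathcal N}3B$ and all rods joined to it by in-layer paths of stray rods. Such a path cannot cross the grid of a quiet tile, so it extends over fewer than $N$ rows and columns. Therefore $U\subset\mathcal N^*$, and the in-layer neighbours of $U$ lie in quiet tiles and are not stray.

There are at most $2^{25d^2q_1}$ choices of $U$. Fix one, and fix the spins outside it.

*Inside $U$.* There are $D\ge Nq_1/9$ defects in $U$. Insert the factor $e^{\phi(D-Nq_1/9)/2}\ge1$ into the sum over spins in $U$. A plain defect already carries an interchain factor of at most $e^{-\phi}$. The state of a rod is fixed by its first spin and its solitons, and

$$2\{1+e^{\phi/2}[(1+z)^\ell-1]\}\le4.$$

The summed weight of the terms touching $U$ is therefore at most

$$4^{25d^2q_1}\exp[-\phi Nq_1/18+\phi Y(\mathcal N^*)].$$

*Outside $U$.* Reverse spins and $\eta$ in $A$. Among the terms not touching $U$, only the bonds across floors change. A pair of non-stray rods gains at least $r\phi$ in the exponent. Any other pair loses at most $2r\phi$, and a floor has at most $2(N-1)^2$ such pairs.

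Thus each floor away from $\mathcal N^*$ gains at least $r\phi N$. The remaining floors number at most $50q_1$, and together they lose at most $0.02\phi Nq_1$.

*Refilling $U$.* After the reversal, all in-layer neighbours of $U$ are plain and positive. Set the undoped rods of $U$ to $+$, and sum over the doped rods one at a time using (7). At most $50q_1(N-1)^2$ stray rods lie directly above or below $U$. The resulting weight is at least

$$\exp[-\phi Y(\mathcal N^*)-0.01\phi Nq_1].$$

The reversal is one-to-one on the outside spins, so the new weights sum to at most $\mathcal Z(\eta^A)$. Since $\phi\ge C_1N$, we have $8^{25d^2q_1}\le e^{0.005\phi Nq_1}$ for large $C_1$. Finally,

$$0.02q_1+r(q_2-50q_1)_+\ge\kappa q.$$

Combining these estimates proves (10).

### The disorder

It remains to bound the random terms in (10) for all contours at once. By (8), for a given pair,

$$P[Y(\mathcal N^*)>\kappa Nq/8]\le\exp(25d^2vq-\Lambda\kappa Nq/8).$$

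For large $\Lambda$ and then small $c_1$, the sum of these probabilities over all pairs is below $0.01$.

Next consider $G(A)-G(A')$. Condition on all the disorder except one overall sign for each rod of $A\triangle A'$. The difference has conditional mean zero, since reversing all these signs exchanges its two terms. By (7), reversing one sign changes it by at most $2Y$.

Revealing the signs in turn therefore bounds its exponential moment by $\prod\cosh\lambda Y$. For $0\le\lambda\le\Lambda$, Eq. (8) bounds the average of this product by $\exp(\lambda^2vd^2|A\triangle A'|)$. Consequently

$$P\Big[G(A)-G(A')>2d\sqrt{v|A\triangle A'|\,t}+2t/\Lambda\Big]\le e^{-t}.\tag{11}$$

Round $q$ up to an integer. At level $k\ge0$, use blocks of $2^k\times2^k$ tiles and $w_k=\lceil r2^k\rceil$ layers. Let $A_k$ be the union of the blocks which are more than half filled by $A$. In particular $A_0=A$.

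Suppose a rectangular block has sides $a_i$ and contains $f_i$ faces of $\partial A$ normal to direction $i$. Then the smaller of its two parts has at most $\sum a_if_i$ tiles. To see this, join every tile of one part to every tile of the other by three straight legs. A given face is crossed by at most $a_i/2$ times the block volume of these paths.

Now $\partial A$ has at most $4q_1$ in-layer faces and at most $2q_1+q_2$ interlayer faces. The latter lie inside a block only if $w_k>1$. Hence

$$|A\triangle A_k|\le8\cdot2^kq.$$

Apply the same inequality to pairs of blocks adjacent along the chains. It shows that $A_k$ has at most $M_k=Cq2^{-k}/w_k$ block faces normal to the chains. These faces determine $A_k$, so $A_k$ is empty once $M_k<1$.

Each such pair of blocks contains a tile of $\Gamma$. By (9), when $M_k\ge1$ there are at most $e^{t_k}$ pairs $(A_k,A_{k+1})$, where

$$t_k=CM_k(k+g).$$

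Since $q\le4^kM_k$, we can choose $C$ so that also $t_k\ge\ln[10^3q^2(k+1)^2]$.

Use (11) with $t=2t_k$ and sum over $k$ and $q$. With probability at least $0.99$, all contours satisfy

$$G(A)-G(\emptyset)\le Cq\sum_{k\ge0}\left[d\sqrt{\frac{v(k+g)}{w_k}}+\frac{k+g}{2^k\Lambda}\right]\le Cq\left(d\sqrt{vg^3}+\frac g\Lambda\right).$$

For large $\Lambda$ and then small $c_1$, this is below $\kappa Nq/4$.

On the two good disorder events, (10) is at most $e^{-\kappa\phi Nq/2}$. Its sum over all pairs is below $0.01$ for large $C_1$. So with total probability at least $0.97$ the central tile is quiet and positive, and then at least 99% of its spins are $+$. The bound is uniform in the sample. Translation invariance of the averaged limit gives $m\ge0.9$, which proves I.

## 4. Percolation of Odd Segments in a Layer

If the even segments are frozen, influence can pass only between odd segments which overlap in neighbouring chains. Measure length along the chains in units of $1/x$ and let $x\to0$. The dopants become Poisson points of unit density. We prove that in this limit

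$$P(\text{overlapping odd segments join a unit interval to distance }n)\le Ce^{-cn}.\tag{12}$$

Half of the segments are odd, so the density is not small. The bound holds because consecutive odd segments of one chain are separated by a pin. We use an enhancement in the spirit of Ref. [13] and the decision-tree method of Ref. [14]. The Mecke and Russo formulas and the Harris and Poincaré inequalities for Poisson processes are used in their standard forms [15].

### An interpolating model

On each row $\mathbb R\times\{\alpha\}$, $\alpha\in\mathbb Z$, place four independent Poisson processes:

- open marks and closed marks, each of density $1/2$;
- *cuts*, of density $1/2-s$;
- *bridges*, of density $s$, where $0\le s\le1/4$.

Cuts and bridges together are called *bars*. A point has the colour, open or closed, of the nearest mark to its left. A path uses open points only. It may move along a row without crossing a cut, step to an adjacent row, or jump from $(t,\alpha-1)$ to $(t,\alpha+1)$ over a bridge at $(t,\alpha)$.

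At $s=0$ this is the model in (12), with open meaning odd.

At $s=1/4$ there is a second description. Take Poisson segments with independent fair colours, adjacent when they overlap in neighbouring rows. At each division point toss a coin. Join either the two segments which meet there, or the two segments directly above and below it. The graph obtained is planar and locally finite.

On any such graph, independent site percolation at density $1/2$ has either no infinite cluster or infinitely many [16, Theorem 1]. Our graph is stationary in the plane, with finite density, so the Burton–Keane argument [17] excludes infinitely many. Thus all clusters are finite at $s=1/4$.

Divide row $\alpha$ into unit intervals, called *bricks*, with ends in $\mathbb Z+\alpha/3$. Declare the central brick and all bricks beyond distance $n$ to be open and free of bars, without altering the other bricks. We call these bricks *wired*. Let $f$ be the indicator that the two wired sets are joined, and let $\theta_n(s)=P(f=1)$, with $\theta_0=1$. Then $\theta_n$ increases with $s$, and $\theta_n(1/4)\to0$.

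A region is *pivotal* if $f=1$ when it is made open and $f=0$ when it is made closed, its bars being removed in both cases. Put

$$\Pi=\sum_uP(\text{brick }u\text{ is pivotal}),\qquad J=\int P[f(\omega+p)\ne f(\omega)]\,\mu(dp).$$

Here $\omega$ is the configuration and $\mu$ is the intensity of all four processes. The sum $\Pi$ is finite. We show in three steps that

$$J\le C\theta_n'(s),\qquad 1/8\le s\le1/4.\tag{13}$$

### Comparison of marks and bars

*First, $J\le C\Pi$.* If adding a bar changes $f$, its brick is pivotal. Adding a mark $p$ recolours the row up to the next mark. Do this brick by brick from the left, and let $u$ be the brick at which $f$ changes.

If $p\in u$, then $u$ is pivotal in $\omega$. Otherwise $p$ is the last mark before $u$. If $u$ contains a mark, it is pivotal in $\omega+p$. If it contains none, it is pivotal in $\omega+p+p'$ for any mark $p'\in u$ of the opposite colour. The added marks can be identified from $u$ and the new configuration. Mecke's formula therefore bounds each contribution by $2P(u\text{ is pivotal})$.

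*Second, larger regions.* For $u=[j,j+1)$ in row $\alpha$, let $Q_u=[j-1,j+2]\times\{\alpha-1,\alpha,\alpha+1\}$. We claim

$$\sum_uP(Q_u\text{ is pivotal})\le CJ.\tag{14}$$

Extend $Q_u$ by one unit to the left, call the result $Q'$, and condition on the Poisson points outside $Q'$. Define two events:

- $E_+$: $f=1$ after deleting the closed marks and cuts in $Q'$ and making $Q_u$ open;
- $E_-$: $f=0$ after deleting the open marks and bridges in $Q'$ and making $Q_u$ closed.

They are independent, and both occur if $Q_u$ is pivotal.

Suppose that $E_+$ occurs, that $Q'$ contains no closed mark or cut, and that each row of the added margin contains an open mark. Then $f=1$. Harris's inequality gives $P(f=1)\ge cP(E_+)$, and likewise $P(f=0)\ge cP(E_-)$.

So the conditional probability that $Q_u$ is pivotal is at most $C$ times the conditional variance of $f$. By the Poincaré inequality, the mean of this variance is at most the part of $J$ coming from $Q'$. Summing over $u$ gives (14).

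*Third, producing a pivotal bar.* Call colour changes, bars and brick ends *special points*. Say that $Q_u$ is *crowded* if two of its special points are less than $\delta$ apart horizontally, where $\delta<1/3$.

Pivotality of $Q_u$ depends only on the colours and bars outside it. Given these, its bars are Poisson and its colour changes are Poisson with prescribed parity in each row. The conditional probability of crowding is therefore at most $C\delta$. By (14), crowded configurations contribute at most $C\delta J$ to $\Pi$.

Now let $u$ be pivotal and $Q_u$ not crowded. Remove the bars of $u$, and make it open on $[j,y]$ and closed on the rest. As $y$ increases, $f$ jumps from 0 to 1 at a special point $y^*$. There are four cases.

1. If $y^*=j$, the new short interval joins the rows above and below. A bridge has the same effect.
2. If $y^*=j+1$, the last short closed interval has the same effect as a cut.
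3. Suppose an open stretch begins at $y^*$ in an adjacent row. If the other adjacent row is closed there, take $y$ just above $y^*$; a cut just below $y^*$ then changes $f$. If the other row is open there, take $y$ just below $y^*$; a bridge just above $y^*$ then changes $f$.
4. Suppose $y^*$ is a bar in an adjacent row. Removing that bar changes $f$, with $y$ just above $y^*$ for a bridge and just below $y^*$ for a cut.

In each case $u$ has a filling, with at most three colour changes and one bar, for which the removal of some bar in $Q_u$ changes $f$. Each point of this filling can range over an interval of length $c\delta$. Given the colours and bars in the other unwired bricks, such fillings therefore have probability at least $c_\delta>0$.

By the Russo and Mecke formulas, the expected number of bars whose removal changes $f$ is at most $\theta_n'$. Altogether,

$$J\le C\Pi\le C\delta J+C_\delta\theta_n'.$$

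Taking $\delta$ small proves (13).

### Exponential decay

The OSSS inequality [18,14] applies to an indicator $f$ of independent variables which is evaluated by a sequential algorithm. It bounds ${\rm Var}f$ by the sum, over variables, of the probability that the variable is read times the probability that resampling it changes $f$. We take the contents of the bricks as variables. By the Poincaré inequality, the resampling probabilities sum to at most $2J$.

Choose $k$ uniformly from $1,\dots,n$. Explore, through unwired bricks, all open clusters which come within two bricks of the ring of radius $k$. This determines $f$. A brick at distance $i$ from the ring is inspected only on an increasing connection event of probability at most $C\theta_{(i-C)_+}$.

To find the colours in an inspected brick, read leftwards until a mark appears. Reading $l$ further bricks requires a stretch of length $l-1$ without open marks. By Harris's inequality this costs an extra factor $e^{-(l-1)/2}$. Each variable is thus read with probability at most $CS_n/n$, where $S_n=\sum_{i<n}\theta_i$.

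Closing the bricks around the central one shows that $1-\theta_n\ge c$. With (13) we obtain

$$\theta_n'\ge c\,\frac{n}{S_n}\,\theta_n,\qquad 1/8\le s\le1/4.$$

By Lemma 3.1 of Ref. [14], these inequalities give a point $s_1\in[1/8,1/4]$ such that $\theta_n$ decays exponentially for $s<s_1$, while $\lim_n\theta_n\ge c(s-s_1)$ for $s>s_1$. Since $\theta_n(1/4)\to0$, we must have $s_1=1/4$. Now $\theta_n(0)\le\theta_n(1/8)$ proves (12).

## 5. Loss of Order in a System of Cut Chains

We use the disagreement method of van den Berg [19]. Write each interlayer Boltzmann factor as $(1-\rho)+\rho\,\delta_{\tau\tau'}$, with $\rho=1-e^{-r\sigma/T}$. Call a bond *occupied* when the second term is chosen. Given the spins, the bonds are independent, and each is occupied with probability at most $r\sigma/T$.

Take two independent copies with the same dopants and opposite boundary conditions. Among the sites where they disagree, connect in-layer neighbours, and connect interlayer neighbours if their bond is occupied in either copy.

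If the cluster of the origin does not reach the boundary, exchange the two copies on this cluster and on all bonds touching it. This map is an involution, preserves the weight, and reverses the disagreement at the origin. Hence $m$ is at most the limiting probability that the cluster reaches the boundary.

This gives a block criterion. Divide space into congruent blocks, each declared good or bad. Suppose that a cluster meeting a good block cannot leave the adjacent blocks. Suppose also that any $k$ blocks, more than ten blocks apart and away from the boundary, are all bad with probability at most $p^k$. If $p$ is below an absolute constant, counting self-avoiding paths of blocks gives $m=0$.

We now prove II. First suppose that $zT/\sigma>2$. The correlation sum of an isolated clean chain is $1/z$. Fisher's self-avoiding-walk bound [20] excludes order in the clean crystal when $4\tanh(\sigma/2T)/z<1$, which holds here. In an Ising ferromagnet, arbitrary fields, including infinite ones, cannot increase $\langle\tau_0\rangle^+-\langle\tau_0\rangle^-$ above its zero-field value [21]. So $m=0$.

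Otherwise put $\psi=\max(F,T)/T$, so that $zT/\sigma\le6e^{-\psi}$. Fix a large integer $R$ and take $C_2\ge4R$. Consider an even segment of length $L\le R/x$. By (5), $\sigma L/T\le\psi Lx/C_2\le\psi/4$. Whatever the outside spins, the probability that the segment contains solitons is at most

$$(Lz)^2e^{Lz+4\sigma L/T}\le C(Lx/C_2)^2\psi^2e^{-\psi}\le C(Lx/C_2)^2.\tag{15}$$

The origin lies in an odd segment with probability at most $1/2$. It lies in a segment longer than $R/x$ with probability at most $Ce^{-cR}$. Together with (15), this gives $m\le0.51$ for large $R$ and $C_2$.

For the second assertion, take blocks $\mathcal B$ of $\lceil R/x\rceil$ sites by $R$ chains in one layer. Let $3\mathcal B$ be the tripled block in that layer. Call $\mathcal B$ bad if one of the following occurs:

- (a) a segment meeting $3\mathcal B$ is longer than $R/x$;
- (b) overlapping odd segments join $\mathcal B$ to the rim of $3\mathcal B$;
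- (c) an even segment meeting $3\mathcal B$ contains solitons in either copy;
- (d) an interlayer bond touching $3\mathcal B$ is occupied in either copy.

A cluster meeting a good block is confined to the odd segments of $3\mathcal B$, as required.

Event (a) has probability at most $CR^2e^{-cR}$. Event (b) depends only on parities and on the relative order of dopants. As $x\to0$ its probability tends to the Poisson value, which is at most $CR^2e^{-cR}$ by (12). The union of (a) and (b) is determined by nearby dopants, so it is independent for separated blocks.

When (a) fails, (15) bounds the probability of (c) by $CR^3/C_2^2$, conditionally on all distant spins. Given the spins, the probability of (d) is at most $CR^2r\sigma/(xT)\le CR^2/C_2$.

Condition successively on dopants, spins and bonds. This gives the bound $p^k$, with $p$ the sum of the four estimates. Choosing $R$ large, then $x_0$ small and $C_2$ large, completes the proof of II.

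## 6. Chains with Weak Links

In a single chain with weak random fields, solitons sit near extrema of the integrated field [22]. We derive the form of this fact that we need, and use it to prove III.

Suppose III fails for every $C_3$. Then there is a sequence of models with $m>0$ which satisfy (6) with $C_3\to\infty$. Measure length in units of $a=E_s^2/(xh^2)$. Along the sequence,

$$a\to\infty,\qquad \sigma a/E_s\to0,\qquad T/E_s\to0.$$

Since $\ln a\le\mathcal L$ and $T\le T_0/2$, we may assume that $1-(T/E_s)\ln a$ tends to a limit $\gamma\in[1/2,1]$.

The partial sums of $h\eta/E_s$ converge in law to a Brownian motion $W$. By Skorokhod's representation, we may take the convergence to be almost surely uniform on a window of five blocks, each of fixed length $R$.

Fix all spins outside this window, including those on other chains. Up to a common factor, a configuration with $k$ solitons in the window has weight

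$$a^{-k}\exp\{-(E_s/T)[I(\tau)+(k+1)o(1)]\},\qquad I(\tau)=\gamma k-\int\tau\,dW.\tag{16}$$

The error is uniform in the configuration and in the outside spins.

Uniform continuity of $W$ gives $I\ge\gamma k/2-{\rm const}$. Hence $I$ has a minimizer for each of the four choices of end spins.

This minimizer is almost surely unique. Two different minimizers would take opposite constant values on some rational interval. The two minima constrained in this way differ by twice the increment of $W$ on that interval, plus a term independent of the increment. A tie therefore has probability zero.

Fix $\delta>0$. By compactness, any configuration which differs from the minimizer farther than $\delta$ from its jumps has $I\ge\min I+\zeta(k+1)$, for some random $\zeta>0$. There are at most $(6Ra)^k$ lattice configurations with $k$ solitons. If the minimizer has $k_0$ jumps, any fixed neighbourhood of it contains at least a constant times $a^{k_0}$ configurations. By (16), the total probability of the deviating configurations tends to zero.

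Next we remove the dependence on the end spins. For large $R$, with probability close to 1, $W$ rises by more than 1 somewhere in each of the two outer blocks. The minimizer with negative ends must be positive somewhere on each rise. Otherwise reversing it there would lower $I$.

The other three minimizers lie above this one, by uniqueness and the inequality

$$I(\tau\wedge\tau')+I(\tau\vee\tau')\le I(\tau)+I(\tau').$$

They are therefore positive at the same two places. By uniqueness, all four coincide on the three middle blocks.

The jumps are local extrema of $W$, so the jumps in independent chains are almost surely distinct. For small $\delta$, with probability close to 1, all jumps in the middle blocks of a chain and its four neighbours are more than $3\delta$ apart.

Thus, far along the sequence, the following holds with probability close to 1. The dopants in these five windows determine step functions on the middle blocks, with jumps so separated. The spins follow these functions outside the $\delta$-neighbourhoods of the jumps, with conditional probability close to 1, whatever the outside spins.

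Call the central block good if the dopants have this property and both copies do follow the step functions. A disagreement cluster meeting a good block is confined to one interval of length $2\delta$. Separated blocks involve independent dopants, and the thermal estimate is uniform in the outside spins. The criterion of section 5 gives $m=0$. This contradiction proves III.

## 7. Phase Diagram beyond the Chain Mean Field

We assume $\mathcal L\ge Cg^4$ and begin with cut bonds or vacancies at $x\le x_0$.

**Position of the boundary.** Let $F\ge C_1(gT+\sigma)$ and $T\ge rF$. By I and II, every boundary point $x_c(T)$ of the ordered phase satisfies

$$\frac{c_1}{g^3}\,\frac{\sigma}{E_s-T\ln(1+T/\sigma)}\;\le\;x_c(T)\;\le\;C_2\,\frac{\sigma}{E_s-T\ln(1+T/\sigma)}.\tag{17}$$

Both bounds increase with temperature. Equation (1) instead gives a decreasing boundary, $x_c\sim Z\sigma/T$.

**Collapse of the transition temperature.** Define $T_1$ by $F(T_1)=2C_1gT_1$. Then $E_s/T_1\le E_s/T_0+2C_1g$, so $T_1\ge(1-Cg/\mathcal L)T_0$. Statement I gives order at $T_1$ for $x\le c\sigma/(g^4T_0)$.

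On the other hand, $\max(F,T)\ge T_0$ at all temperatures, because $F$ is decreasing. Let $T_{SP}(x)$ be the supremum of the temperatures with $m>0$. Then

$$\begin{aligned}T_{SP}(x)&\ge(1-Cg/\mathcal L)\,T_0&&\text{for } x\le c\sigma/(g^4T_0),\\ T_{SP}(x)&\le C_2\,r\sigma/x\le rT_0&&\text{for } x\ge C_2\sigma/T_0.\end{aligned}\tag{18}$$

The transition temperature falls by a factor of order $1/r$ or more while $x$ changes only by a power of $\ln(1/r)$. The mean-field tail is proportional to the total interchain coupling $2\sigma(1+r)$. By (18), it is too high by at least a factor $c/r$.

**Re-entrance.** For $T\le T_0/2$ we have $F\ge E_s/2$. Take $x$ in the nonempty interval

$$2C_2\sigma/E_s\le x\le c\sigma/(g^4T_0).$$

Then

$$\begin{aligned}m&\ge0.9&&\text{at } T=T_1,\\ m&\le0.51&&\text{for } T\le T_0/2,\\ m&=0&&\text{for } C_2r\sigma/x\le T\le T_0/2.\end{aligned}\tag{19}$$

The first two lines hold for every $r$. So the order parameter decreases on cooling even in the isotropic model. The temperature interval in the third line is nonempty at the upper end of the doping range once $rg^4$ is small. A layered crystal then orders near $T_0$ and loses its order completely at a lower temperature.

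**Weak links.** Here no layering is needed. Take $r=1$, fix $h/E_s\le1/C_3$, and let $\mathcal L\ge CE_s^2/h^2$. The interval

$$C_3\sigma E_s/h^2\le x\le c\sigma/T_0$$

is then nonempty. By I and III, throughout this interval $m\ge0.9$ at $T_1$, while $m=0$ for all $0<T\le T_0/2$.

## 8. Concluding Remarks

The soliton model of Refs. [1,2] has a phase diagram qualitatively different from its mean-field solution. Solitons allow even segments to follow the surrounding order, and their entropy makes this adjustment cheaper at high temperature. This produces the boundary (17), the collapse (18) and the re-entrance (19).

One region remains undecided. For cut chains obeying (5) at $T<C_2r\sigma/x$, we have shown only that $m\le0.51$. For $r=1$ this region includes the tail predicted by Eq. (1), which we neither prove nor exclude in that case.

The results concern the classical model (2). Soliton tunnelling, the finite soliton width, the correlated cutting of two chains by one Si ion, and magnetic order are left out. The constants have not been optimized, and we make no numerical prediction for CuGeO$_3$. Equation (18) resembles the nearly vertical boundary seen in that material [5]. The observed re-entrance occurs close to the Néel temperature and has been attributed to competing magnetic order [6]. Equation (19) shows that the lattice alone can also produce re-entrance.
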